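\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\br}{\langle}
\newcommand{\kt}{\rangle}
\newcommand{\de}{\partial}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\hf}{\tfrac12}
\newcommand{\ch}{\,\mathrm{ch}\,}
\newcommand{\sh}{\,\mathrm{sh}\,}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\pa}{\mathsf a}
\newcommand{\pb}{\mathsf b}
\newcommand{\pc}{\mathsf c}
\newcommand{\pd}{\mathsf d}
\newcommand{\pe}{\mathsf e}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\begin{center}
{\Large\bf Bound states in three-dimensional Ising systems\\[2mm]
at next-to-next-to-leading order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We compute the mass $M=(2-\Delta)\mu$ of the two-particle bound state of $3D$ $\phi^4$ theory at next-to-next-to-leading order, in an arbitrary magnetic field. The calculation requires the complete two-loop scattering amplitude at threshold, which we obtain analytically from the effective action in a homogeneous, time-dependent background. In the broken symmetry phase at zero field,
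$\ln\Delta=-8\pi\mu/g+\ln(4/27)-\kappa\,g/(8\pi\mu)+O(g^2/\mu^2)$, with $\kappa=0.63877$ given in closed form. The constant term differs from the published one. We also locate, to two loops, the line in the phase diagram on which the state unbinds.
\end{abstract}

\section{Introduction}

Near their critical point, three-dimensional systems with a $\mathbb Z_2$ order parameter share one spectrum of massive excitations, that of $\phi^4$ theory. In the ordered phase this spectrum contains the elementary quantum, of mass $\mu$, and a second scalar just below the two-particle threshold. Monte Carlo simulations give $M/\mu=1.83(3)$ in the spin system \cite{CHP} and $1.88(2)$ in the dual gauge theory \cite{ACCH}.

Caselle, Hasenbusch, Provero and Zarembo explained this state as a bound pair of quanta \cite{CHPZ0,CHPZ}. Writing $M=(2-\Delta)\mu$, they solved the Bethe--Salpeter (BS) equation at next-to-leading order (NLO) and reported $\Delta=(4/\sqrt3)\,e^{-8\pi\mu/g}$, where $g$ is the quartic coupling. In a magnetic field they found the leading exponent. At the Ising value of the coupling their leading order agrees with the simulations, but their NLO term is larger than the leading one and makes $M$ negative.

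The state has since been studied by exact diagonalization \cite{Nish}, by the functional renormalization group, which gives $1.82(2)$ \cite{Rose}, and on fuzzy geometries \cite{TYP,FFKX}. To our knowledge, the weak-coupling expansion has not been carried beyond Ref.~\cite{CHPZ}.

In this paper we compute the next-to-next-to-leading order (NNLO). At zero field the result is
\begin{equation}\label{main}
\ln\Delta=-\frac{8\pi\mu}{g}+\ln\frac4{27}-\kappa\,\frac{g}{8\pi\mu}
+O\!\left(\frac{g^2}{\mu^2}\right),\qquad \kappa=0.63877 ,
\end{equation}
with $\kappa$ given exactly in Eq.~(\ref{kappa}). We obtain it from a formula that holds in any magnetic field. The NLO term has to be recomputed on the way, and we trace its difference from Ref.~\cite{CHPZ} to the one-loop kernel. As in that paper, the expansion is meant in the sense of perturbation theory.

At threshold all external momenta are parallel, so the amplitude is generated by a background that depends on time only. This device is due to Brown \cite{Brown}, who used it for multiparticle production, and it was extended to loops in Refs.~\cite{Vol,LRST}. It reduces all the two-loop four-point graphs to two vacuum graphs. We evaluate these in position space, following the approach of Rajantie \cite{Raj} to three-dimensional integrals.

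Sec.~2 contains the calculation, its checks and the comparison with numerical results. Sec.~3 treats the magnetic field, and Sec.~4 is a summary. The integrals are derived in the Appendix.

\section{Bound states in $3D$ $\phi^4$: the threshold amplitude}

The Euclidean action is
\begin{equation}
S=\int d^3x\left[\hf(\de\phi)^2+\hf m_0^2\phi^2+\frac g{4!}\phi^4-h\phi\right].
\end{equation}
We trade $m_0$ and $h$ for the exact pole mass $\mu$ and the exact magnetization $v=\br\phi\kt$, and define
\begin{equation}
\lambda=\frac{g}{8\pi\mu},\qquad f=\gamma^2=\frac{g^2v^2}{8\pi\mu^3},\qquad \ell_p=\ln p .
\end{equation}
Both $\lambda$ and $f$ count as first order. Setting $\mu=1$ and $\phi=v+\varphi/\sqrt{8\pi}$, we have
\begin{equation}
S=\int\frac{d^3x}{8\pi}\left[\hf(\de\varphi)^2+\hf\varphi^2+\frac\gamma{3!}\varphi^3
+\frac\lambda{4!}\varphi^4+\delta_1\varphi+\hf\delta_2\varphi^2\right].
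\end{equation}
The free propagator is $G=2e^{-r}/r$, where $r=|x|$ and $t=x_0$. From now on $\br F\kt$ means $\int d^3x\,F/8\pi$.

The counterterms keep the vacuum at $\varphi=0$ and the pole at $p^2=-1$. At one loop
\begin{equation}\label{ct}
\delta_1^{(1)}=-\hf\gamma G(0),\qquad \delta_2^{(1)}=-\hf\lambda G(0)+\hf f\ell_3 .
\end{equation}

\subsection{Leading order solution}

Consider the amputated connected four-point function with all four legs at rest and of energy $\Omega=1-\Delta/2$. Let $\cK$ be this function, normalized to $-\lambda/2$ for the quartic vertex and multiplied by $Z^2$, where $Z$ is the residue of the one-particle pole. The $s$-channel bubble is
\begin{equation}
\br e^{2\Omega t}G^2\kt=\hf L+O(\Delta L),\qquad L=\ln(4/\Delta).
\end{equation}

The BS kernel is regular at threshold. In each rung of the ladder, the logarithm comes only from the point where both propagators are on shell. The loop integral therefore splits into $\hf Z^2L$ times evaluation at that point, a part independent of $L$, and terms that vanish with $\Delta$. The external momenta tend to the same point.

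Summing first the $L$-independent part and then the rank-one part gives, order by order,
\begin{equation}\label{geom}
\cK=\frac{\cK_*}{1-\hf\cK_*L}+O(\Delta L^k),\qquad \cK_*=K+K_1+K_2+\dots
\end{equation}
Here $K_n$ is the $n$-loop contribution to $\cK$ with $L$ set to zero. This is the usual structure of threshold singularities in low dimensions \cite{DE,CKMW}, and we shall verify it explicitly through two loops. The bound state is the pole
\begin{equation}\label{pole}
\ln\Delta=\ln4-\frac2{\cK_*},
\end{equation}
up to exponentially small terms. The NNLO thus requires $K_2$.

To compute $\cK$ we evaluate the time-averaged effective Lagrangian on
\begin{equation}\label{bg}
\varphi=2A\cosh\Omega t+A^2(\chi_0+2\chi_2\cosh2\Omega t).
\end{equation}
Averaging means keeping the coefficient of $e^{0\cdot t}$. The coefficient of $A^2$ at $\chi_0=0$ is the inverse propagator $1-\Omega^2+\Pi(\Omega^2)$, so $Z^{-1}=1-\Pi'(1)$.

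Call the coefficient of $A^4$ $F=F_0+F_1+F_2+\dots$, where the index counts loops. Making $F$ stationary in $\chi_0$ and $\chi_2$ adds the one-particle-reducible graphs. Hence
\begin{equation}\label{stat}
\cK=-2Z^2\,\mathop{\rm stat}_{\chi_0,\chi_2}F .
\end{equation}
At tree level $F_0=\frac14\lambda+\hf\chi_0^2+\gamma\chi_0-3\chi_2^2+\gamma\chi_2$. This gives
\begin{equation}\label{tree}
\chi_0=-\gamma,\qquad \chi_2=\frac\gamma6,\qquad K=\frac{5f}6-\frac\lambda2 .
\end{equation}
At $h=0$ one has $f=3\lambda$ to lowest order, so $K=2\lambda$, as in Ref.~\cite{CHPZ}.

\subsection{The propagator in the background}

Fluctuations around (\ref{bg}) feel the potential $U=\gamma\varphi+\hf\lambda\varphi^2=\sum_nU_ne^{n\Omega t}$. Here $U_{-n}=U_n$ and
\begin{gather}
U_0=w_0A^2+\hf\lambda(\chi_0^2+2\chi_2^2)A^4,\quad
U_1=\gamma A+\lambda(\chi_0+\chi_2)A^3,\quad U_2=w_2A^2,\\
w_0=\gamma\chi_0+\lambda,\qquad w_2=\gamma\chi_2+\hf\lambda .\nonumber
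\end{gather}
Higher terms and higher harmonics do not enter the average at order $A^4$.

Let $D_s=-(\de_t-s\Omega)^2-\nabla_\perp^2+1$. We denote by $[s_1,\dots,s_n]$ the Green function of $D_{s_1}\cdots D_{s_n}$, normalized so that $[0]=G$, and call it a chain. We can put $\Omega=1$ except in chains that contain two labels differing by 2, since only these are singular at threshold. Shifting all labels by $s$ multiplies a chain by $e^{st}$. Chains with three distinct labels are reduced by
\begin{equation}\label{pf}
D_{s+1}+D_{s-1}-2D_s=-2 .
\end{equation}
We write $\ch=\cosh(t/2)$, $\sh=\sinh(t/2)$, and
\begin{gather}
Y=[0,0]=e^{-r},\quad H=[-\hf,\hf],\quad J=[-1,1],\quad Q=[-\hf,-\hf,\hf,\hf],\nonumber\\
N=[-\hf,-\hf,\hf],\quad \bar N=[-\hf,\hf,\hf],\quad C=e^{t/2}N+e^{-t/2}\bar N .
\end{gather}
At the origin $H=\ell_3$, $J=\hf L$, $N=\bar N=\frac13$ and $Q=\frac29$.

Now expand the propagator $\cG=G-GUG+\dots$ on the solution (\ref{tree}), where $w_0=\lambda-f$ and $w_2=f-K$. Each factor $U_n$ changes the label by $n$. If $T$ is the mean time of the two endpoints, then
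\begin{equation}
\cG=G+2A\,\pa\cosh T+A^2(\pc+2\pb\cosh2T)+2A^3\pd\cosh T+A^4\pe+\dots
\end{equation}
The coefficients are functions of the separation of the endpoints:
\begin{align}
\pa&=-\gamma H,\qquad \pb=f[-1,0,1]-w_2J=KJ-f\ch H,\qquad \pc=fC-w_0Y,\nonumber\\
\pd/\gamma&=-f\big([-\hf,\hf,\hf,\tfrac32]+[-\tfrac32,-\hf,-\hf,\hf]+Q\big)
+w_2\big([-\hf,\hf,\tfrac32]+[-\tfrac32,-\hf,\hf]\big)\nonumber\\
&\quad+\tfrac56\lambda H+w_0(N+\bar N)\nonumber\\
&=-2K\ch(J-\ch H)+f(\ch C-Q)+\tfrac56\lambda H+w_0(N+\bar N),\label{comp}\\
\pe&=2f^2\big([0,0,1,1,2]+[0,0,0,1,1]+[-1,0,0,0,1]\big)\nonumber\\
&\quad-2fw_2\big(2[0,0,1,2]+[-1,0,0,1]\big)+2w_2^2[0,0,2]-\tfrac{10}3f\lambda[0,0,1]\nonumber\\
&\quad-2fw_0\big(2[0,0,0,1]+[0,0,1,1]\big)+w_0^2[0,0,0]-\tfrac{19}{36}f\lambda[0,0].\nonumber
\end{align}
In $\pe$ we have identified each chain with its mirror image, because $\pe$ is only ever integrated against even functions of $t$.

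\subsection{One-loop corrections}

The counterterms (\ref{ct}) remove the term linear in $U$ from $\hf{\rm Tr}\ln(D_0+U)$. Through order $A^4$, what remains is
\begin{align}
\Gamma_1={}&-\hf U_1^2[0,1]-\tfrac14U_0^2[0,0]+U_0U_1^2[0,0,1]-\hf U_2^2[0,2]+U_1^2U_2[0,1,2]\nonumber\\
&-U_1^4\big(\hf[0,1,1,2]+\tfrac14[0,0,1,1]\big)+\tfrac14f\ell_3\,\overline{\varphi^2},
\end{align}
with all chains taken at the origin and the bar denoting the time average. Therefore
\begin{align}
F_1={}&-\tfrac14w_0^2+\tfrac13fw_0-\gamma\lambda\ell_3(\chi_0+\chi_2)-\tfrac14L(w_2-f)^2-f\ell_3w_2\nonumber\\
&+f^2\big(\hf\ell_3+\tfrac19\big)+\tfrac14f\ell_3(\chi_0^2+2\chi_2^2).
\end{align}
On the solution (\ref{tree}) this equals $-\frac14K^2L+F_1^0$, where
\begin{equation}
F_1^0=-\tfrac14\lambda^2+\tfrac56f\lambda-\tfrac{17}{36}f^2+\ell_3\big(\tfrac13f\lambda+\tfrac{43}{72}f^2\big).
\end{equation}
The one-loop self-energy is $\Pi_1=-\hf f\,(H(0)-\ell_3)$, with $H(0)=\Omega^{-1}\ln\frac{2+\Omega}{2-\Omega}$. Its derivative on shell is $\Pi_1'=-\hf f\beta$, where $\beta=\frac23-\hf\ell_3$. Eq.~(\ref{stat}) gives
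\begin{equation}\label{K1}
K_1=-2F_1^0-f\beta K=\tfrac12\lambda^2-\tfrac43f\lambda+\tfrac7{18}f^2
-\ell_3\big(\tfrac{11}{12}f\lambda+\tfrac79f^2\big).
\end{equation}
The one-loop shift of the stationary point contributes at two loops:
\begin{align}
F_R&=-\hf(\de_{\chi_0}F_1)^2+\tfrac1{12}(\de_{\chi_2}F_1)^2\nonumber\\
&=-\tfrac f2\big[K-\ell_3(\lambda+\hf f)\big]^2+\tfrac f{12}\big[\hf KL-\ell_3(\lambda+\tfrac56f)\big]^2 .
\end{align}

\subsection{Two-loop corrections}

With $V=\gamma+\lambda\varphi$, the two-loop effective Lagrangian \cite{Jackiw} is the time average of
\begin{equation}\label{G2}
\frac\lambda8\big(\cG(x,x)-G(0)\big)^2+\frac{f\ell_3}4\cG(x,x)
-\frac1{12}\br V(x)V(y)\cG(x,y)^3\kt+\delta_1^{(2)}\varphi+\hf\delta_2^{(2)}\varphi^2 .
\end{equation}
On the solution (\ref{tree}), $V=\gamma(1-\lambda A^2)+2\lambda A\cosh x_0+\frac13\gamma\lambda A^2\cosh2x_0$. The coefficient of $A^4$ in the average of $VV\cG^3$ is then
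\begin{align}
\Sigma={}&f\big[3G^2\pe+12G\pa\pd+3G\pc^2+6G\pb^2+6\pa^2(\pb+\pc)\big]\nonumber\\
&+4\gamma\lambda\ch\big[3G^2\pd+6G\pa(\pb+\pc)+3\pa^3\big]
+6\big(\lambda^2+\tfrac13f\lambda\cosh t\big)(G^2\pb+G\pa^2)\nonumber\\
&+6(\lambda^2\cosh t-f\lambda)(G^2\pc+2G\pa^2)
+2\gamma\lambda^2\big(\cosh\tfrac{3t}2-6\ch\big)G^2\pa\nonumber\\
&+f\lambda^2\big(1+\tfrac1{18}\cosh2t\big)G^3 .\label{Sigma}
\end{align}
We split $F_2=F_A+F_B+F_C+F_D+F_E$ and treat the pieces in turn. Five constants $I_1,\dots,I_5$ will appear. They are defined in Eq.~(\ref{consts}).

\paragraph{The figure-eight graph.} The first term of (\ref{G2}) gives $\frac\lambda8(4\pa\pd+\pc^2+2\pb^2)$ at the origin, that is
\begin{equation}
F_A=\frac{\lambda K^2L^2}{16}+\frac{\lambda fK\ell_3L}4
+\frac\lambda8\Big[4K^2+\tfrac89f(f-3\lambda)\ell_3+\tfrac23f(\lambda-7f)\ell_3^2\Big].
\end{equation}

\paragraph{The self-energy insertion.} Only $\pe$ contains chains, such as $[0,0,2]$, with a power singularity at threshold. This singularity cancels between the term $G^2\pe$ of (\ref{Sigma}) and the second term of (\ref{G2}).

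To see the cancellation, let $G_\sigma=2e^{-\sigma r}/r$. Then $G^2=2\int_2^\infty d\sigma\,G_\sigma$ and $\ell_3=2\int_2^\infty d\sigma/(\sigma^2-1)$. Also
\[
\frac1{k^2+\sigma^2}-\frac1{\sigma^2-1}=-\frac{k^2+1}{(k^2+\sigma^2)(\sigma^2-1)} .
\]
It follows that
\begin{equation}
F_B=-\frac f4\big(\br G^2\pe\kt-\ell_3\pe(0)\big)=\frac f4\,\widehat{D_0\pe},\qquad
\widehat X\equiv2\int_2^\infty\frac{d\sigma}{\sigma^2-1}\br G_\sigma X\kt .
\end{equation}
The operator $D_0$ deletes one label 0 from each chain, and only logarithmic singularities are left. Reducing with (\ref{pf}) gives Table~\ref{T1}.

\begin{table}[htbp]\centering\small
\begin{tabular}{|l|l|l|}\hline
$X$&coefficient&$\widehat X$\\\hline
$[0,2]$&$2K^2$&$\frac12\beta L+\frac14+\frac14\ell_3-\frac{25}{48}\ell_5-\frac14I_2$\\
$[-1,1]$&$2fK$&$\frac12(\ell_3-1)L-1+2\ell_2-\ell_3^2+I_1$\\
$[1,2]$&$f(\lambda-\frac23f)$&$\frac12(I_1-I_2+I_3)-\ell_3^2$\\
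$[1,1,2]$&$-f^2$&$\frac12(I_1-I_2)+\frac23I_3-\ell_3^2-\frac53\ell_2-\frac13\ell_3+\frac56\ell_5$\\
$[0,1]$&$-\frac13f(7f+4\lambda)$&$-2\ell_2+\frac53\ell_3-\frac12I_1$\\
$[0,1,1]$&$f(f-2\lambda)$&$\frac29+\frac79\ell_2-\frac23\ell_3$\\
$[0,0,1]$&$2f(f-2\lambda)$&$\frac1{18}-\frac76\ell_2+\frac{35}{36}\ell_3-\frac38I_1$\\
$[0,0,1,1]$&$2f^2$&$\frac29+\frac{29}{27}\ell_2-\frac{31}{36}\ell_3$\\
$[0,0]$&$(\lambda-f)^2$&$\frac14\ell_3-\frac29$\\
$[0]$&$-\frac{19}{36}f\lambda$&$\ell_3-\frac23$\\\hline
\end{tabular}
\caption{$F_B$ is $f/4$ times the sum of the products of the last two columns.}\label{T1}
\end{table}

\paragraph{The other terms with two free lines.} Inserting (\ref{comp}) in the terms of $-\frac1{12}\br\Sigma\kt$ proportional to $G^2\pa$, $G^2\pb$, $G^2\pc$ and $G^2\pd$ gives $F_C$, listed in Table~\ref{T2}.

\begin{table}[htbp]\centering\small
\begin{tabular}{|l|l|l|}\hline
$X$&coefficient&$\br G^2X\kt$\\\hline
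$[0,2]$&$\frac56f\lambda K$&$\frac12(\ell_3L+I_2)$\\
$[-1,1]$&$\lambda K(f-\frac12\lambda)$&$\frac12L+1-2\ell_2$\\
$[1,2]$&$\frac1{12}f\lambda(5\lambda-4f)$&$I_3$\\
$[1,1,2]$&$-\frac12f\lambda(f+\lambda)$&$\frac13(I_3-5\ell_2-4\ell_3+5\ell_5)$\\
$[0,1]$&$-\frac7{12}f\lambda(2f+\lambda)$&$I_1$\\
$[0,1,1]$&$\frac12f\lambda(f-3\lambda)$&$\frac13(4\ell_3-5\ell_2)$\\
$[0,0,1]$&$f\lambda(f-\lambda)$&$2\ell_2-\frac43\ell_3+\frac12I_1$\\
$[0,0,1,1]$&$f^2\lambda$&$\frac19(8\ell_3-7\ell_2-2)$\\
$[1,1]$&$\frac12\lambda^2(\lambda-f)$&$\ell_2$\\
$[0,0]$&$\frac12f\lambda(f-\lambda)$&$\frac23$\\\hline
\end{tabular}
\caption{$F_C$ is the sum of the products of the last two columns.}\label{T2}
\end{table}

\paragraph{Terms with at most one free line.} From $D_{1/2}-D_{-1/2}=2\de_t$ and $D_1-D_{-1}=4\de_t$ we get
\begin{equation}\label{dt}
\de_tH=-\sh G,\qquad 2\de_tN=e^{-t/2}Y-H,\qquad \de_tJ=-\hf\sinh t\;G .
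\end{equation}
Writing $e^{t/2}=2\de_te^{t/2}$ and integrating by parts, we find
\begin{align}
\br\ch H^3\kt&=3\br(e^t-1)GH^2\kt,\nonumber\\
\br H^2C\kt&=4\br(e^t-1)GHN\kt-2\br YH^2\kt+6\br(e^t-1)GH^2\kt .
\end{align}
With these relations, the terms of $-\frac1{12}\br\Sigma\kt$ with at most one explicit factor $G$ give $F_D$, listed in Table~\ref{T3}.

\begin{table}[htbp]\centering\small
\begin{tabular}{|l|l|l|}\hline
integral&coefficient&value\\\hline
$\br GJ^2\kt$&$6fK^2$&$\frac14L^2-\ell_3L+I_5$\\
$\br\ch GHJ\kt$&$12fK(f-2\lambda)$&$\frac16L+\frac13-\frac23\ell_2-\frac43\ell_3+\frac56\ell_5$\\
$\br H^2J\kt$&$6f^2K$&$\frac19L+\frac8{27}-4\ell_2-\frac{17}9\ell_3+\frac{145}{54}\ell_5$\\
$\br GH^2\kt$&$f(-25f^2+32f\lambda+6\lambda^2)$&$I_4$\\
$\br e^tGH^2\kt$&$f(11f^2-16f\lambda+12\lambda^2)$&$8\ell_2-\frac{10}3\ell_5$\\
$\br GHN\kt$&$-12f^2(f+4\lambda)$&$-\ell_2+\frac23\ell_3+\frac14I_4$\\
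$\br e^tGHN\kt$&$12f^2(f-2\lambda)$&$\frac4{27}+\frac{29}9\ell_2-\ell_3-\frac{20}{27}\ell_5$\\
$\br GHQ\kt$&$12f^3$&$-\frac19-\frac{31}{18}\ell_2+\frac54\ell_3-\frac1{16}I_4$\\
$\br GN\bar N\kt$&$6f^3$&$-\frac{47}{18}\ell_2+\frac{61}{36}\ell_3-\frac1{16}I_4$\\
$\br e^tGN^2\kt$&$6f^3$&$\frac{101}{405}+\frac{118}{135}\ell_2-2\ell_3+\frac{70}{81}\ell_5$\\
$\br YH^2\kt$&$-6f^2(f+\lambda)$&$\frac83\ell_2-\frac53\ell_3+\frac14I_4$\\
$\br GYC\kt$&$6f^2(f-\lambda)$&$\frac29(1+\ell_2-\ell_3)$\\
$\br\ch GYH\kt$&$24f\lambda(\lambda-f)$&$\frac13(\ell_3-\ell_2)$\\
$\br GY^2\kt$&$3f(\lambda-f)^2$&$\frac19$\\\hline
\end{tabular}
\caption{$F_D$ is $-\frac1{12}$ times the sum of the products of the last two columns.}\label{T3}
\end{table}

The last piece, $F_E$, consists of the $G^3$ term and the two-loop mass counterterm. For this we need the self-energy.

\subsection{Corrections to the self-energy and to the vacuum}

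The only ultraviolet divergence left is the constant $\Lambda$ in
\begin{equation}
\br e^{qt}G^3\kt=\Lambda+4s(q),\qquad
s(q)=1-\frac3{2q}\ln\frac{3+q}{3-q}-\frac12\ln\Big(1-\frac{q^2}9\Big).
\end{equation}
For general $\Omega$, the coefficient of $A^2$ in (\ref{G2}) at $\chi_0=0$ is
\begin{equation}\label{Pi2}
\Pi_2=\frac{f\lambda}4H(0)^2+\frac{f^2}2\widehat{[0,1]}-\frac{f\lambda}4\widehat{[0]}
-\frac{f^2}2\br GH^2\kt+f\lambda\br G^2[0,1]\kt-\frac{\lambda^2}6\br e^{\Omega t}G^3\kt+\delta_2^{(2)} .
\end{equation}
We require that it vanish at $\Omega=1$, and that the term of (\ref{G2}) linear in $\chi_0$ vanish. These conditions give
\begin{gather}
\delta_1^{(2)}=\gamma\Big[\tfrac14f\big(\ell_3-\tfrac23\big)+\tfrac16\lambda\Lambda\Big],\qquad
\delta_2^{(2)}=\frac\lambda\gamma\,\delta_1^{(2)}-W,\\
W=f^2\big(\tfrac56\ell_3-\ell_2-\tfrac14I_1-\hf I_4\big)+f\lambda\big(\tfrac14\ell_3^2+I_1\big)
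-\tfrac23\lambda^2(1-3\ell_2+\ell_3).\nonumber
\end{gather}
The counterterm contributes $\frac{19}{36}f\delta_2^{(2)}$ to $F_2$. This cancels the divergence of the $G^3$ term and leaves
\begin{equation}
F_E=-\frac{f\lambda^2}{54}\Big(1+\ell_3-\tfrac54\ell_5\Big)
-\frac{19f}{36}\Big[W-\tfrac14f\lambda\big(\ell_3-\tfrac23\big)\Big].
\end{equation}
Differentiating (\ref{Pi2}) with respect to $\Omega^2$ with the help of (\ref{ders}), we find on shell
\begin{equation}
\Pi_2'=f^2\big(\tfrac1{18}+\tfrac{16}9\ell_2-\tfrac43\ell_3+\tfrac18I_1+\tfrac38I_4\big)
+f\lambda\big(\ell_3-\tfrac13\ell_2-\tfrac14\ell_3^2-\hf I_1\big)+\lambda^2\big(\tfrac13-\hf\ell_2\big).
\end{equation}

The counterterms also determine the equation of state. Expanding the original potential around $v$ gives $h/(v\mu^2)=1-f/(3\lambda)+\delta_2-\lambda\delta_1/\gamma$. Hence, up to three-loop terms,
\begin{equation}\label{eos}
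\frac h{v\mu^2}=1-\frac f{3\lambda}+\frac{f\ell_3}2-W .
\end{equation}

\subsection{Next-to-next-to-leading order binding energy}

We first collect the logarithms in $F_A,\dots,F_D$ and $F_R$:
\begin{equation}\label{logs}
F_2+F_R=-\tfrac18K^3L^2+K\big(F_1^0+\tfrac14f\beta K\big)L+\Phi ,
\end{equation}
where $\Phi$ does not depend on $L$. Multiplying by $-2Z^2$ as in (\ref{stat}), the two-loop term of $\cK$ becomes $\frac14K^3L^2+KK_1L+K_2$. This is exactly the form required by (\ref{geom}), with
\begin{equation}\label{K2}
K_2=-2\Phi+2f\beta F_1^0+K\big(\tfrac34f^2\beta^2+2\Pi_2'\big).
\end{equation}
Table~\ref{T4} gives the separate contributions to $\Phi$, and Table~\ref{T5} gives $K_2$ exactly. Numerically,
\begin{equation}\label{K2num}
K_2=0.480978\,f^3+1.501627\,f^2\lambda+6.733649\,f\lambda^2-0.736760\,\lambda^3 .
\end{equation}

\begin{table}[htbp]\centering\small
\begin{tabular}{|l|rrrr|}\hline
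&$f^3$&$f^2\lambda$&$f\lambda^2$&$\lambda^3$\\\hline
$F_A$&$0$&$-0.234763$&$-0.682292$&$1/8$\\
$F_B$&$-0.061647$&$-0.082803$&$0.003812$&$0$\\
$F_C$&$0$&$-0.991503$&$-1.162122$&$1/4$\\
$F_D$&$-0.226334$&$0.745197$&$-0.486123$&$0$\\
$F_E$&$0.024507$&$-0.506159$&$0.005138$&$0$\\
$F_R$&$0.029511$&$0.621681$&$-1.177202$&$0$\\\hline
$\Phi$&$-0.233963$&$-0.448350$&$-3.498789$&$3/8$\\\hline
\end{tabular}
\caption{The two-loop contributions at $L=0$.}\label{T4}
\end{table}

\begin{table}[htbp]\centering\small
\begin{tabular}{|l|cccccccccc|}\hline
&$1$&$\ell_2$&$\ell_3$&$\ell_5$&$\ell_3^2$&$I_1$&$I_2$&$I_3$&$I_4$&$I_5$\\\hline
$f^3$&$\frac{533}{240}$&$\frac{2111}{270}$&$-\frac{1345}{432}$&$-\frac{4015}{1728}$&$-\frac{265}{864}$&$-\frac{49}{72}$&$-\frac{35}{144}$&$\frac12$&$-\frac{721}{144}$&$\frac{25}{36}$\\
$f^2\lambda$&$-\frac{1129}{216}$&$-\frac{236}9$&$\frac{611}{72}$&$\frac{7025}{864}$&$\frac{377}{288}$&$\frac{43}{72}$&$-\frac{47}{72}$&$\frac34$&$\frac{65}{24}$&$-\frac56$\\
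$f\lambda^2$&$\frac{563}{144}$&$\frac{173}{18}$&$-\frac{61}{48}$&$-\frac{5615}{1728}$&$\frac{11}{12}$&$\frac83$&$\frac{23}{48}$&$-\frac12$&$1$&$\frac14$\\
$\lambda^3$&$-\frac{13}{12}$&$\frac12$&0&0&0&0&0&0&0&0\\\hline
\end{tabular}
\caption{The exact coefficients of $K_2$.}\label{T5}
\end{table}

In the broken phase at $h=0$, Eq.~(\ref{eos}) gives
\begin{equation}
f=3\lambda+\tfrac92\ell_3\lambda^2
+\big(2+21\ell_2-\tfrac{41}2\ell_3+\tfrac92\ell_3^2-\tfrac94I_1+\tfrac{27}2I_4\big)\lambda^3+O(\lambda^4).
\end{equation}
Substituting this in $K+K_1+K_2$, we obtain
\begin{equation}
\cK_*=2\lambda\big[1-3\ell_3\lambda+(9\ell_3^2-\kappa)\lambda^2+O(\lambda^3)\big],
\end{equation}
where
\begin{align}
\kappa={}&-\frac{757}{60}-\frac{329}{30}\ell_2+\frac{289}{24}\ell_3-\frac{25}{72}\ell_5+\frac{265}{16}\ell_3^2\nonumber\\
&+\frac{55}{16}I_1+\frac{11}2I_2-\frac{75}8I_3+\frac{1545}{32}I_4-6I_5=0.63877 .\label{kappa}
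\end{align}
Thus $2/\cK_*=1/\lambda+3\ell_3+\kappa\lambda+O(\lambda^2)$, and Eq.~(\ref{pole}) gives the result (\ref{main}).

We can now locate the disagreement with Ref.~\cite{CHPZ}. In the bookkeeping of that paper, the one-loop term $-6\ell_3\lambda^2$ of $\cK_*$ has three parts. The ladder contributes $-(3+3\ell_3)\lambda^2$ and the residue contributes $(3\ell_3-4)\lambda^2$, and on these we agree. The rest is the correction to the kernel. Our result requires $(7-6\ell_3)\lambda^2$, whereas Ref.~\cite{CHPZ} has $(7-\ell_3)\lambda^2$.

\subsection{Checks}

Eq.~(\ref{logs}) holds identically in $f$ and $\lambda$. It tests the coefficients of all the integrals containing $J$ against the one-loop result.

The other coefficients in Tables~\ref{T1}--\ref{T3} can be tested in quantum mechanics, because they do not depend on the dimension. In one dimension $G=\hf e^{-|t|}$, $\br F\kt=\int dt\,F$, and every integral is elementary. We choose $f=3$ and $\lambda=5$, so that $K=0$. The same formulas, with one-dimensional integrals, then give $K_1=-45/4$ and $K_2=7435/144$.

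In this case the threshold singularity is a pole, which picks up the $O(\Delta)$ part of the tree vertices. The relation to the energy levels is $-4(E_2-2E_1+E_0)=K_1+(K_2+\frac49fK_1)+\dots$ The two terms are $-45/4$ and $5275/144$. Both agree with the Rayleigh--Schr\"odinger series of the cubic-quartic oscillator, rewritten in terms of the exact gap and the exact $\br\phi\kt$.

Finally, Eqs.~(\ref{Pi2}) and (\ref{zero}) give the ratio of the exponential to the second-moment correlation length:
\[
\xi/\xi_{2nd}=1+0.005730\,(u_R/4\pi)+0.004744\,(u_R/4\pi)^2 ,
\]
where $u_R$ is the renormalized coupling defined below. Ref.~\cite{CHP} has $0.00573$ and $0.00474$.\footnote{For the two-loop coefficient of the overlap ratio $R$ of Ref.~\cite{CHP} we find $-0.02583$, against the quoted $-0.02567$. We have not traced this small difference. If it were assigned entirely to $\Pi_2'$, it would change $\kappa$ by about $0.001$.}

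\subsection{Comparison with numerical results}

The coupling known at the critical point is $u_R=3m_RZ_R/v^2$ \cite{MH}, whose value is $14.3(1)$ \cite{CH}. Here $Z_R^{-1}=1-\Pi'(0)$ and $m_R^2=Z_R(1+\Pi(0))$. From (\ref{Pi2}) and (\ref{small}),
\begin{align}
\Pi(0)&=\hf f(\ell_3-1)+f^2\big(\tfrac18\ell_3-\tfrac16\big)+\tfrac{11}{12}f\lambda-W,\nonumber\\
\Pi'(0)&=-\tfrac1{24}f+f^2\big(\tfrac1{32}\ell_3-\tfrac{91}{1944}\big)+\tfrac{241}{1944}f\lambda-\tfrac1{81}\lambda^2 .\label{zero}
\end{align}
Let $u=u_R/8\pi=3\lambda^2Z_R^{3/2}(1+\Pi(0))^{1/2}/f$. At $h=0$ we find
\[
\frac1\lambda=\frac1u-\frac{15}{16}-\frac34\ell_3-0.09100\,u+O(u^2),
\]
and therefore
\begin{equation}\label{uR}
\ln\Delta=-\frac1u+\Big(\frac{15}{16}+2\ell_2-\frac94\ell_3\Big)-0.54777\,u+O(u^2).
\end{equation}
At $u_R=14.3$ the successive truncations are:
\begin{center}
\begin{tabular}{|l|ccc|}\hline
&LO&NLO&NNLO\\\hline
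$\ln\Delta$&$-1.758$&$-1.906$&$-2.217$\\
$M/\mu$&$1.828$&$1.851$&$1.891$\\\hline
\end{tabular}
\end{center}
The two corrections, $-0.15$ and $-0.31$, are small compared with the leading term, unlike the NLO term $+2.6$ of Ref.~\cite{CHPZ}. All three values lie in or near the range $1.82$--$1.88$ of the numerical estimates quoted in Sec.~1.

This is not a precision determination of the Ising mass ratio, for two reasons. First, the second correction is larger than the first. Second, terms of order $\Delta$, which lie beyond all orders in $\lambda$, are not small at this coupling.

The size of these terms can be seen at tree level. The $s$-wave amplitude is
\[
-\hf\lambda+\frac f{2(1-M^2)}+\frac f{\sqrt{M^2-3}}\simeq2\lambda\big(1+\tfrac83\Delta\big),
\]
and the bubble is $\simeq L/(2-\Delta)$. At weak coupling these add $\frac{19}6\Delta/\lambda$ to $\ln\Delta$. With $\lambda\to u$ and $\Delta=0.11$ this is about $0.6$, and it lowers $M$.

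\section{Dependence on the magnetic field}

Eqs.~(\ref{tree}), (\ref{K1}) and (\ref{K2}) were derived for independent $f$ and $\lambda$. They therefore hold at any temperature and field at which both couplings are small. For $K>0$,
\begin{equation}\label{hres}
\ln\Delta=-\frac2K+\Big(\ln4+\frac{2K_1}{K^2}\Big)+\frac{2(KK_2-K_1^2)}{K^3}+O(\lambda^2)
\end{equation}
at fixed $f/\lambda$. The field is related to $f$ by (\ref{eos}). The first term of (\ref{hres}) is the exponent found in Ref.~\cite{CHPZ}. The other two are the NLO and NNLO corrections.

At tree level the ratio $f/\lambda=gv^2/\mu^2$ equals $3$ on the coexistence line, $2$ on the critical isotherm, and $0$ in the symmetric phase at $h=0$. In the last case the force is repulsive. The state must therefore unbind on some line in the phase diagram, as argued in Ref.~\cite{CHPZ2}.

By (\ref{pole}) this line is $\cK_*=0$. Solving this equation order by order gives
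\begin{equation}
\frac{gv^2}{\mu^2}=\frac35+\Big(\frac{24}{125}+\frac{249}{250}\ell_3\Big)\lambda-0.2628\,\lambda^2+O(\lambda^3).
\end{equation}
The bound state exists for larger values of $gv^2/\mu^2$.

\section{Summary and further developments}

We have computed the two-loop threshold amplitude of $3D$ $\phi^4$ theory in an arbitrary vacuum. It determines the binding energy at NNLO, Eqs.~(\ref{main}) and (\ref{hres}), and the unbinding line at two loops. At the Ising coupling the corrections are moderate, so the poor behavior found in Ref.~\cite{CHPZ} does not persist.

A precise prediction of $M/\mu$ from this expansion will also need the loop corrections to the terms of order $\Delta$, that is, to the effective range. These appear to be at least as important as the three-loop term.

\appendix
\section{Integrals}

\paragraph{One-loop functions.} A Feynman parameter gives
\begin{gather}
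H=\int d\theta\,e^{yt-mr},\qquad m\pm y=\tfrac{\sqrt3}2e^{\pm\theta},\quad|\theta|\le\hf\ell_3,\nonumber\\
N=\int d\theta\,\frac{(\frac12-y)(1+mr)}{2m^2}\,e^{yt-mr},\label{reps}\\
J=\frac L2+\int_0^2\frac{du}{2u}\Big(e^{-u(r-t)/2}+e^{-u(r+t)/2}-2\Big),\nonumber
\end{gather}
where $J$ is given up to terms that vanish with $\Delta$.

Define $\tilde X(\sigma,q)=\br e^{qt}G_\sigma X\kt$, and set $P=\sigma+q$, $\bar P=\sigma-q$ and $z=P\bar P-\frac34$. The basic integral is $\br e^{qt}G_\sigma Y\kt=1/((\sigma+1)^2-q^2)$. Integrating it over the parameters in (\ref{reps}) gives $\tilde H$ and $\tilde J$. Differentiating the corresponding unequal-mass triangle gives $\tilde N$ and $\tilde Q$:
\begin{align}
z\tilde H&=\ln\frac{3(2P+1)(2\bar P+1)}{(2P+3)(2\bar P+3)},\qquad
2P\bar P\,\tilde J=L+\ln\frac{P\bar P}{(P+2)(\bar P+2)},\nonumber\\
z\tilde N&=-(\hf+q)\tilde H+\frac13+\frac1{2\bar P+3}-\frac1{2P+1},\label{oneloop}\\
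z\tilde Q&=\tfrac29-(\hf-q)\tilde N(\sigma,q)-(\hf+q)\tilde N(\sigma,-q).\nonumber
\end{align}
For $\bar N$ one replaces $q$ by $-q$ in $\tilde N$.

\paragraph{Constants.} The five constants are
\begin{align}
I_1&=2\int_2^\infty\frac{d\sigma}{\sigma^2-1}\ln\frac{3\sigma}{\sigma+2}
=\frac{\pi^2}{12}-\hf\Li(\tfrac19)=0.7652869,\nonumber\\
I_2&=2\int_2^\infty\frac{d\sigma}{\sigma^2-1}\ln\frac{\sigma-1}{\sigma+3}
=\Li(\hf)-\Li(\tfrac16)-\hf\ell_3^2-\ell_2\ell_3=-0.9569135,\nonumber\\
I_3&=2\int_2^\infty\frac{d\sigma}{\sigma^2-3}\ln\frac{3(\sigma+2)(\sigma-1)}{\sigma(\sigma+3)}
=\int\frac{d\theta}{y+\frac32}\ln\frac{m+y+\frac72}{m-y+\frac12}=0.8415502,\label{consts}\\
I_4&=\int\frac{d\theta}{1+2m}\ln\frac{9(1+m)}{7+5m}=0.1549515,\nonumber\\
I_5&=\frac{\pi^2}6+\hf(\ell_2^2+\ell_3^2)+\Li(-\hf)+\Li(-\tfrac23)=1.4604665 .\nonumber
\end{align}
The decimals follow from the dilogarithm series and, for $I_3$ and $I_4$, from the four-point Gauss rule in $\theta$.

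\paragraph{Tables~\ref{T1} and \ref{T2}.} Here $\br G^2X\kt=2\int_2^\infty d\sigma\,\tilde X$, and $\widehat X$ has the additional weight $1/(\sigma^2-1)$. The chains are the following cases of (\ref{oneloop}):
\begin{itemize}
\item $[0,1]$, $[0,0,1]$, $[0,1,1]$ and $[0,0,1,1]$ are $H$, $N$, $\bar N$ and $Q$ at $q=\hf$;
\item $[1,2]$ and $[1,1,2]$ are $H$ and $N$ at $q=\frac32$;
\item $[-1,1]$ and $[0,2]$ are $J$ at $q=0$ and $q=1$.
\end{itemize}
Each integrand is a rational function plus a rational multiple of one logarithm $\mathcal L(\sigma)$. For $R_k=2\int_2^\infty d\sigma\,\mathcal L/(\sigma^2-a)^k$ with $a=1$ or $3$, integration by parts gives
\begin{equation}
(2k-1)R_k+2ka\,R_{k+1}=\frac{4\mathcal L(2)}{(4-a)^k}+2\int_2^\infty d\sigma\,\frac{\sigma\mathcal L'}{(\sigma^2-a)^k}.
\end{equation}
Together with partial fractions, this reduces every entry to $I_1$, $I_2$, $I_3$ and elementary integrals.

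\paragraph{Table~\ref{T3}.} The last three rows follow from $GY=G_{\sigma=2}$. For the others, integration by parts in $\theta$ in (\ref{reps}) gives
\[
N=(\tfrac13\ch+\sh)Y-(\tfrac13x\cdot\de+\hf t)H .
\]
Hence
\begin{align}
\br e^{\nu t}GHX\kt&=\int d\theta\,\tilde X,\qquad \br YHX\kt=-\hf\int d\theta\,\de_\sigma\tilde X,\nonumber\\
\br e^{\nu t}GNX\kt&=\tfrac23\tilde X(2,\nu+\hf)-\tfrac13\tilde X(2,\nu-\hf)
-\int d\theta\,\big[\tfrac13(m\de_\sigma+y\de_q)+\hf\de_q\big]\tilde X .
\end{align}
The integrands are evaluated at $\sigma=1+m$ and $q=y+\nu$, with $\nu=0$ in the second formula. Three values of $\nu$ occur.

For $\nu=0$ we have $z=1+2m$ and $y^2=(z^2-2z-2)/4$. The logarithm in $\tilde H$ is $\ln[9(z+1)/(5z+9)]$. Higher powers of $1/z$ are removed with
\begin{equation}
\frac d{d\theta}\frac y{z^k}=\frac{1-k}{2z^{k-1}}+\frac{2k-1}{2z^k}+\frac k{z^{k+1}} .
\end{equation}
The terms in $\int d\theta/z$ cancel. What remains is $I_4$ and
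\[
\int\frac{d\theta}{z+1}=\ln\frac43,\qquad \int\frac{d\theta}{5z+9}=\frac1{11}\ln\frac{27}{16}.
\]

For $\nu=1$ put $\zeta=2(m+y)\in[1,3]$. Then $z=3/\zeta$, and the logarithm is $\ln\frac{(\zeta+3)(\zeta+5)}{(\zeta+1)(\zeta+7)}$. It multiplies a polynomial in $\zeta$, so the integrals are elementary.

For $\nu=\hf$ and $X=J$ we have $P\bar P=(\zeta+3)^2/4\zeta$. The integrals are elementary in the variable $1/(\zeta+3)$.

Two entries remain. Integrating $\br\de_t(tH^2J)\kt=0$ with (\ref{dt}) gives
\[
\br H^2J\kt=2\br te^{t/2}GHJ\kt+\hf\br te^tGH^2\kt .
\]
A factor $t$ acts as $\de_q$, and the substitutions above give
\begin{align*}
\br te^{t/2}GHJ\kt&=\tfrac1{18}L+\tfrac29-\tfrac{17}9\ell_2-\tfrac{29}{18}\ell_3+\tfrac{61}{36}\ell_5,\\
\br te^tGH^2\kt&=-\tfrac8{27}-\tfrac49\ell_2+\tfrac83\ell_3-\tfrac{38}{27}\ell_5 .
\end{align*}
Finally, the representation (\ref{reps}) of $J$ gives
\[
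\br GJ^2\kt=\hf L\,\tilde J(1,0)+\int_0^2\frac{du}u\Big[\tilde J\big(1+\tfrac u2,\tfrac u2\big)-\tilde J(1,0)\Big]
=\tfrac14L^2-\ell_3L+I_5 .
\]

\paragraph{Dependence on $\Omega$.} For general $\Omega$,
\[
\br G_\sigma[0,1]\kt=\frac1{\Omega(\sigma^2-1)}\Big[\ln\frac{2+\Omega}{2-\Omega}-\ln\frac{\sigma+1+\Omega}{\sigma+1-\Omega}\Big].
\]
For $\br GH^2\kt$, dimensional analysis gives $\de_{\Omega^2}\br GH^2\kt=\br YH^2\kt+4\br GHN\kt-2I_4$ on shell. The derivatives with respect to $\Omega^2$ at $\Omega=1$ are therefore
\begin{gather}
\widehat{[0,1]}{}'=\tfrac19+\tfrac{20}9\ell_2-\tfrac53\ell_3+\tfrac14I_1,\qquad
\br G^2[0,1]\kt'=\tfrac23\ell_3-\tfrac13\ell_2-\hf I_1,\nonumber\\
\br GH^2\kt'=\ell_3-\tfrac43\ell_2-\tfrac34I_4,\qquad H(0)'=\beta,\qquad s'=\tfrac34\ell_2-\hf .\label{ders}
\end{gather}
At small $\Omega$ one has $H=Y\big[1+\Omega^2(t^2+2+2r)/24\big]$. Through order $\Omega^2$,
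\begin{gather}
\widehat{[0,1]}=\tfrac14\ell_3-\tfrac29+\big(\tfrac1{16}\ell_3-\tfrac{59}{972}\big)\Omega^2,\qquad
\br G^2[0,1]\kt=\tfrac23+\tfrac{20}{243}\Omega^2,\nonumber\\
\br GH^2\kt=\tfrac19+\tfrac8{243}\Omega^2,\qquad H(0)=1+\tfrac1{12}\Omega^2,\qquad s=\tfrac1{54}\Omega^2 .\label{small}
\end{gather}

\end{document}
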